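\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{con*}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{ex*}{Example}
\newtheorem*{cons*}{Construction}

\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of Gal's conjecture for flag nestohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Volodin's theorem: a flag nestohedron $P_B$ of dimension $n$ arises from a cube by shaving faces of codimension 2, and $0\leq\gamma_i(P_B)\leq\gamma_i(Pe^n)$. We add the simplices of the Minkowski sum $P_B$ one at a time. The effect of each is read from the sign of one piecewise linear function. The same induction shows that the $\gamma$-vector is monotone in the flag building set.
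\end{abstract}
\maketitle

\section{Introduction}

The face numbers of simple polytopes were characterized in \cite{BL} and \cite{St}. A simple polytope is \emph{flag} if facets that meet in pairs always have a common point. The face numbers of flag polytopes are expected to satisfy further inequalities. The first was proposed by Charney and Davis \cite{CD}, and it is a special case of the following.

\begin{con*}[Gal, \cite{Gal}]
If $P$ is a flag simple polytope, then $\gamma_i(P)\geq0$ for all $i$.
\end{con*}

For nestohedra, the conjecture was proved for chordal building sets in \cite{PRW}, for complete bipartite graphs in \cite{Er}, and in general by Volodin. His result compares a flag nestohedron with the cube and with the permutohedron $Pe^n$.

\begin{thm*}[Volodin, \cite{V}]
Let $P_B$ be a flag nestohedron of dimension $n$. One can pass from the $n$-cube to $P_B$, and from $P_B$ to $Pe^n$, by shaving faces of codimension 2, and
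$$0\leq\gamma_i(P_B)\leq\gamma_i(Pe^n).$$
If $A\subseteq B$ and $P_A$ is flag too, then $\gamma_i(P_A)\leq\gamma_i(P_B)$.
\end{thm*}

The proof in \cite{V} (see also \cite{BV}, \cite{BP}) first finds a cubical building set inside $B$ and then enlarges it by taking closures. Each enlargement is turned into shavings by the subdivision theorem of Feichtner and M\"uller \cite{FM}, which rests on the combinatorics of nested sets. Aisbett \cite{Ai} organized the resulting recursion by restrictions and contractions of building sets. Coron, Ferroni and Li \cite{CFL} extended the method to matroids; their binary filtrations add one element at a time, each step being a $\mathbb{P}^1$-bundle or a blow-up in codimension 2. Xiong \cite{X} derived nonnegativity from the Hodge--Riemann relations and the descent lemma for Lefschetz modules. That argument applies to a wide class of matroid Chow rings, but it does not produce the shavings.

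Here we prove the whole theorem directly from the Minkowski sum. We start from a point and add one simplex $\Delta^S$ at a time, where $S=I\sqcup J$ and the summands $\Delta^I,\Delta^J$ are already present. This cuts the normal fan along the wall
$$\min_{i\in I}x_i=\min_{j\in J}x_j.$$
If $S$ is chosen as large as possible, then the only pair of generators of a cone that the wall can separate is $e_I,e_J$. So the step is a prism or a shaving in codimension 2. The argument needs no subdivision theorem for nested set complexes, no closures, restrictions or contractions, and no Hodge theory. The cube appears by itself, from the prism steps. The only fact about nestohedra that we quote is that they are simple, with the usual facets.

The plan of following the $\gamma$-vector along shavings is Volodin's. The chain of building sets in Lemma \ref{choice} is a binary filtration in the sense of \cite{CFL}, and we claim no novelty for its existence. Our contribution is the wall argument of Lemma \ref{wall}, which replaces the machinery listed above. Two related ideas should be mentioned. Minkowski summands that act as truncations are studied in \cite{Iv}. The quadratic relation in \cite[Proposition 3.6]{X}, due to Pagaria and Pezzoli, is an algebraic counterpart of our identity $\min_S=\min(\min_I,\min_J)$.

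\section{Face polynomials}

Let $P$ be a simple polytope of dimension $n$. Faces are nonempty, and $P$ counts as a face of itself. Put
$$f(P)(t)=\sum_{F\text{ a face of }P}t^{\dim F},\qquad h(P)(t)=f(P)(t-1).$$
By the Dehn--Sommerville equations there is a unique expansion
$$h(P)(t)=\sum_{0\leq i\leq n/2}\gamma_i(P)\,t^i(1+t)^{n-2i}.$$
We set $\gamma_i(P)=0$ for $i>n/2$ and $\gamma(P)=\sum_i\gamma_i(P)\tau^i$. Inequalities between polynomials are coefficientwise. Polytopes are compared up to combinatorial equivalence, which we denote by $\sim$.

\section{Nestohedra}

Let $V$ be a finite set and let $e_i$, $i\in V$, be the standard basis of $\R^V$. For a nonempty $T\subseteq V$ put $e_T=\sum_{i\in T}e_i$ and $\Delta^T=\conv\{e_i: i\in T\}$.

\begin{defn}
A \emph{building set} on $V$ is a family $B$ of nonempty subsets of $V$ that contains the singletons and the union of any two intersecting members. Its \emph{nestohedron} is the Minkowski sum $P_B=\sum_{T\in B}\Delta^T$.
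\end{defn}

The inclusion-maximal members of $B$ form a partition $B_{\max}$ of $V$, and $B$ is \emph{connected} if $V\in B$. The singletons alone give a point. All nonempty subsets of an $(n+1)$-element set give the permutohedron $Pe^n$.

For $x\in\R^V$ let $P_B^x$ be the face of $P_B$ on which $\langle x,\cdot\rangle$ is minimal, and put
$$m_T(x)=\min_{i\in T}x_i,\qquad T^x=\{i\in T: x_i=m_T(x)\}.$$
A linear function is minimized on a Minkowski sum term by term. Thus, for any points $p_T\in\Delta^T$,
\begin{equation}\label{sum}
\sum_{T\in B}p_T\in P_B^x\iff p_T\in\Delta^{T^x}\text{ for all }T\in B.
\end{equation}
Write $F_T=P_B^{e_T}$. If $T\in B_{\max}$, then $F_T=P_B$.

\begin{prop}[{\cite[Section 7]{P}, \cite[Section 3]{FS}}]\label{simple}
The polytope $P_B$ is simple of dimension $|V|-|B_{\max}|$, and $T\mapsto F_T$ is a bijection from $B\setminus B_{\max}$ onto its set of facets.
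\end{prop}

For a vertex $v$ of $P_B$ let $N(v)=\{T\in B: v\in F_T\}$. By Proposition \ref{simple}, the vectors $e_T$, $T\in N(v)$, form a basis of $\R^V$, and the normal cone $C(v)=\{x: v\in P_B^x\}$ is
\begin{equation}\label{cone}
C(v)=\Bigl\{\sum_{T\in N(v)}c_Te_T:\ c_T\geq0\text{ for all }T\notin B_{\max}\Bigr\}.
\end{equation}

\begin{defn}
A building set \emph{splits} if each of its members, other than a singleton, is a disjoint union of two of its members.
\end{defn}

The next lemma is known; part 2) is contained in \cite[Proposition 7.1]{PRW}. We deduce it from \eqref{sum}.

\begin{lem}\label{meet}
Let $B$ be a building set.
\begin{enumerate}
\item[1)] For $T,U\in B$, the faces $F_T$ and $F_U$ are disjoint if and only if $T\cup U\in B\setminus\{T,U\}$.
\item[2)] If $P_B$ is flag, then $B$ splits.
\end{enumerate}
\end{lem}
\begin{proof}
The set $W^{e_T}$ equals $W$ if $W\subseteq T$, and $W\setminus T$ otherwise. So, by \eqref{sum}, faces $F_{T_1},\dots,F_{T_k}$ have no common point exactly when some $W\in B$ is covered by those $T_j$ that do not contain it.

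1) If $W\in B$ lies in $T\cup U$ but in neither $T$ nor $U$, then it meets both, and $T\cup U=T\cup W\cup U\in B\setminus\{T,U\}$. For the converse take $W=T\cup U$.

2) Let $W\in B$ with $|W|\geq2$. Partition $W$ into members $T_1,\dots,T_k$ of $B$, with $k\geq2$ as small as possible. The facets $F_{T_j}$ have no common point. If $k\geq3$, then by minimality no union of two parts is in $B$, so these facets meet in pairs by 1). This contradicts flagness, hence $k=2$.
\end{proof}

\section{Prisms and shavings}

The combinatorial type of a simple polytope is determined by listing the facets through each vertex. In the \emph{prism} $P\times[0,1]$ every vertex of $P$ is replaced by two. Their lists are obtained by appending one or the other of two new facets.

\begin{cons*}[Shaving]
To \emph{shave} a proper face $G$ of a simple polytope $P$ is to intersect $P$ with a closed halfspace that misses $G$ and has all other vertices of $P$ in its interior. Shaving a facet does not change the combinatorial type. A \emph{2-shaving} is the shaving of a face $G=F_1\cap F_2$ of codimension 2.

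In a 2-shaving the vertices outside $G$ keep their lists. Exactly two edges leave $G$ at each of its vertices, so each vertex of $G$ is replaced by two. Their lists are obtained by substituting the new facet for $F_1$ or for $F_2$. In particular, the new facet is equivalent to $G\times[0,1]$.
\end{cons*}

Call a simple polytope \emph{positive} if $\gamma(F)\geq0$ for each of its faces $F$. The following lemma is a form of the face count used in \cite{Gal} and \cite{V}.

\begin{lem}\label{positive}
Let $Q$ be the prism over, or a 2-shaving of, a positive polytope $P$. Then $Q$ is positive and $\gamma(Q)\geq\gamma(P)$.
\end{lem}
\begin{proof}
For a face $F$ of $P$ we have $f(F\times[0,1])=(2+t)f(F)$, so $\gamma(F\times[0,1])=\gamma(F)$. This settles the case of the prism.

Now let $Q$ be obtained by shaving $G$. Its faces are the faces of the new facet and the sets $F\cap Q$, where $F\not\subseteq G$ is a face of $P$. Hence $f(Q)=f(P)-f(G)+(2+t)f(G)$. This gives $h(Q)=h(P)+t\,h(G)$, that is,
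\begin{equation}\label{gamma}
\gamma(Q)=\gamma(P)+\tau\gamma(G)\geq\gamma(P).
\end{equation}
The new facet is a prism over $G$, so it is positive. For a face $F\not\subseteq G$, the set $F\cap G$ is empty or has codimension 1 or 2 in $F$. In the first two cases $F\cap Q\sim F$. In the third, $F\cap Q$ is a 2-shaving of $F$, and \eqref{gamma} applied to $F$ gives $\gamma(F\cap Q)\geq0$.
\end{proof}

\section{Building nestohedra by shavings}

We first choose the simplex to be added.

\begin{lem}\label{choice}
Let $A\subsetneq B$ be building sets on $V$, and suppose that $B$ splits. Then there are disjoint $I,J\in A$, with $S=I\cup J\in B\setminus A$, such that for all $T,U\in A$
\begin{equation}\label{key}
T\supseteq I,\quad U\supseteq J,\quad T\cup U\notin A\qquad\Longrightarrow\qquad T=I,\quad U=J.
\end{equation}
Moreover, $A\cup\{S\}$ is a building set.
\end{lem}
\begin{proof}
Some member of $B\setminus A$ is a union of two members of $A$: any minimal one is, because $B$ splits. Let $S=I\cup J$ be inclusion-maximal among such members. Since $S\notin A$, the sets $I$ and $J$ are disjoint.

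Let $T,U$ satisfy the hypothesis of \eqref{key}. Then $T\cup U=T\cup S\cup U$ is in $B$, so it equals $S$ by maximality. As before, $T$ and $U$ are disjoint, and therefore $T=I$ and $U=J$.

Finally, let $T\in A$ meet $S$; say it meets $I$. Applying \eqref{key} to the members $T\cup I$ and $J$ of $A$, we get $T\cup S\in A\cup\{S\}$.
\end{proof}

\begin{lem}\label{wall}
With $S$ as in Lemma \ref{choice}, the polytope $P_{A\cup\{S\}}=P_A+\Delta^S$ is equivalent to the prism over $P_A$ or to a 2-shaving of $P_A$.
\end{lem}
\begin{proof}
The symbols $F_T$, $N(v)$, $C(v)$ refer to $P_A$. Put $\varphi=m_I-m_J$, and let $v$ be a vertex of $P_A$. If $e_a\in\Delta^I$ and $e_b\in\Delta^J$ are the corresponding summands of $v$, then $m_I(x)=x_a$ and $m_J(x)=x_b$ on $C(v)$, by \eqref{sum}. So $\varphi$ is linear on $C(v)$. A generic $x\in C(v)$ attains its minimum over $P_A+\Delta^S$ at $v+e_a$ if $\varphi(x)<0$, and at $v+e_b$ if $\varphi(x)>0$. Thus we obtain the normal cones at the vertices of $P_A+\Delta^S$ by cutting in two, along $\varphi=0$, each $C(v)$ on which $\varphi$ takes both signs, and keeping the others.

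The value $\varphi(e_T)$ is $1$ if $T$ contains $I$ but not $J$, is $-1$ if $T$ contains $J$ but not $I$, and is $0$ otherwise. Suppose that $T,U\in N(v)$ and $\varphi(e_T)>0>\varphi(e_U)$. Neither of $T,U$ contains the other, and $v\in F_T\cap F_U$. So $T\cup U\notin A$ by Lemma \ref{meet}, and \eqref{key} gives $T=I$, $U=J$. This has two consequences.
\begin{enumerate}
\item[a)] If $\{I,J\}\not\subseteq N(v)$, then the numbers $\varphi(e_T)$, $T\in N(v)$, are all nonnegative or all nonpositive.
\item[b)] If $\{I,J\}\subseteq N(v)$, then $\varphi=c_I-c_J$ in the coordinates \eqref{cone}, and $C(v)$ is cut. Since
$$c_Ie_I+c_Je_J=c_Je_S+(c_I-c_J)e_I=c_Ie_S+(c_J-c_I)e_J,$$
the generators of the two halves are obtained by substituting $e_S$ for $e_J$ or for $e_I$.
\end{enumerate}
Apply \eqref{key} to the maximal members of $A$ containing $I$ and $J$. Either they coincide, or they are $I$ and $J$ themselves.

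If they coincide, then $\varphi(e_M)=0$ for all $M\in A_{\max}$, so the cones in a) are not cut. The facets $F_I$ and $F_J$ meet by Lemma \ref{meet}, since $S\notin A$. By b), each vertex of $F_I\cap F_J$ is replaced by two, with a new facet substituted for $F_I$ or for $F_J$. This is the 2-shaving of $F_I\cap F_J$.

If $I,J\in A_{\max}$, then b) holds at every vertex. In each half the coefficient of $e_S$ is free, and the coefficient of the remaining vector $e_I$ or $e_J$ is nonnegative. So every vertex is replaced by two, which keep its facets and acquire one or the other of two new facets, with normals $e_I$ and $e_J$. This is the prism.
\end{proof}

Repeating this step, with $B$ fixed, we obtain

\begin{cor}\label{chain}
If $A\subseteq B$ are building sets on $V$ and $B$ splits, then $P_B$ is obtained from $P_A$ by a sequence of prisms and 2-shavings.
\end{cor}

The last lemma is needed only to compare $P_B$ with $Pe^n$ when $B$ is not connected. The substitution in its proof is due to Erokhovets (see \cite{V}).

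\begin{lem}\label{connected}
Every nestohedron is equivalent to the nestohedron of a connected building set.
\end{lem}
\begin{proof}
Let $M\in B_{\max}$ and $k\in V\setminus M$. For $T\in B$ let $T'$ be $T$ with the element $k$, if present, replaced by all of $M$. If $T'$ meets $U'$, then either $T$ meets $U$ or one of $T',U'$ contains the other. So the sets $T'$ form a building set $B'$ on $V\setminus\{k\}$, with one maximal member fewer. It suffices to show that $P_{B'}\sim P_B$.

Adding a multiple of $e_M$ to $x$ changes no $T^x$, so every face of $P_B$ is $P_B^x$ for some $x$ with $x_k=m_M(x)$. Restriction $x\mapsto x'$ is a bijection from these vectors onto $\R^{V\setminus\{k\}}$. The set $(T')^{x'}$ is $T^x$ with $k$, if present, replaced by $M^x$. Hence, for two such vectors, $T^x\subseteq T^y$ for all $T\in B$ if and only if $(T')^{x'}\subseteq(T')^{y'}$ for all $T\in B$. By \eqref{sum}, $P_B^x\mapsto P_{B'}^{x'}$ is an isomorphism of face posets.
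\end{proof}

\begin{thm}\label{shavings}
Let $P_B$ be a flag nestohedron of dimension $n$. Then
\begin{enumerate}
\item[1)] a sequence of 2-shavings leads from the cube $[0,1]^n$ to $P_B$;
\item[2)] a sequence of 2-shavings leads from $P_B$ to $Pe^n$.
\end{enumerate}
\end{thm}
\begin{proof}
1) By Lemma \ref{meet}, $B$ splits. Corollary \ref{chain}, with $A$ the set of singletons, builds $P_B$ from a point. Shaving $G$ and then taking the prism is the same as taking the prism and then shaving $G\times[0,1]$. So all $n$ prism steps can be made first, and they produce the cube.

2) By Lemma \ref{connected} we may assume that $B$ is connected, so $|V|=n+1$. The family of all nonempty subsets of $V$ splits and contains $B$. Apply Corollary \ref{chain} to this pair. Both polytopes have dimension $n$, so no prism occurs.
\end{proof}

\begin{thm}\label{bounds}
A flag nestohedron $P_B$ of dimension $n$ is positive, and
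$$0\leq\gamma_i(P_B)\leq\gamma_i(Pe^n)\quad\text{for all }i.$$
\end{thm}
\begin{proof}
A point is positive. Apply Lemma \ref{positive} along the prisms that produce the cube, and then along the two sequences of Theorem \ref{shavings}.
\end{proof}

\begin{thm}\label{monotone}
Let $A\subseteq B$ be building sets on $V$, connected or not, with $P_A$ and $P_B$ flag. Then $\gamma_i(P_A)\leq\gamma_i(P_B)$ for all $i$.
\end{thm}
\begin{proof}
By Theorem \ref{bounds}, $P_A$ is positive, and by Lemma \ref{meet}, $B$ splits. Apply Lemma \ref{positive} along the sequence of Corollary \ref{chain}.
\end{proof}

\begin{ex*}
Let $B$ consist of the vertex sets of the connected subgraphs of the cycle $1,2,3,4$, so that $P_B$ is the 3-dimensional cyclohedron. Starting from the singletons, the rule of Lemma \ref{choice} allows the order
$$12,\quad 34,\quad 1234;\qquad 123,\quad 124,\quad 134,\quad 234,\quad 23,\quad 14.$$
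Each of the first three steps joins two maximal members, so together they produce the 3-cube. The other six steps shave the edges
$$F_{12}\cap F_3,\quad F_{12}\cap F_4,\quad F_1\cap F_{34},\quad F_2\cap F_{34},\quad F_2\cap F_3,\quad F_1\cap F_4.$$
By \eqref{gamma} each of them contributes $\tau$, and $\gamma(P_B)=1+6\tau$.
\end{ex*}

\end{document}
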